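\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\JJ}{\mathscr{J}}
\newcommand{\EE}{\mathscr{E}}
\newcommand{\RR}{\mathscr{R}}
\newcommand{\ol}{\overline}
\newcommand{\lra}{\longrightarrow}
\newcommand{\Bs}{\operatorname{Bs}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\Sing}{\operatorname{Sing}}
\numberwithin{equation}{section}

\begin{document}
\title[Fundamental divisors on Moishezon twistor spaces]{Existence of fundamental divisors on\\ Moishezon twistor spaces}
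\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Moishezon twistor spaces without assuming that the half-anticanonical system $|F|$ has a member. If the stable base locus of $F$ contains no real curve, we prove that the twistor space is a small modification of a log terminal Fano threefold, that it has an anticanonical divisor, and that $|F|$ contains a pencil unless the anticanonical system is a single reducible divisor. With no assumption on the base locus, we prove that $|F|$ is non-empty as soon as some real irreducible anticanonical divisor is not singular along a real curve. This gives an intrinsic characterization of the twistor spaces of LeBrun, generalized LeBrun and double solid type.
\end{abstract}
\maketitle

\section{Introduction}
The anticanonical bundle of a twistor space $Z$ has a natural square root $F$, and the members of $|F|$ are called fundamental divisors. The classification of Moishezon twistor spaces rests on these divisors. Over $4\CP^2$ the Riemann-Roch formula provides a pencil of them. Starting from this pencil, Honda classified the Moishezon twistor spaces by their anticanonical maps \cite{Ho11b}, and found the equation of the branch divisor when the map has degree two \cite{Ho11a}. Over $n\CP^2$ with $n>4$, the spaces with $h^0(F)\ge 3$ are those of LeBrun \cite{LB91} and of Campana and Kreussler \cite{CK98}, by \cite{Kr99}. Those with $h^0(F)=2$ are generalized LeBrun spaces or spaces of double solid type, by \cite{Ho18}.

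These results take the fundamental divisors as given. For $n>4$ we have $\chi(F)=10-2n\le 0$, and $F$ is big but not nef, so Riemann-Roch produces none. Whether a Moishezon twistor space can have $h^0(F)<2$ was asked in \cite{Ho09}, and it is the case left open in \cite{Ho18}. To our knowledge there has been no general result that gives even an anticanonical divisor.

The purpose of this article is to produce such divisors. The relevant notion is that of a {\em real base curve}: an irreducible curve which is invariant under the real structure and lies in the base locus of $|mF|$ for every $m>0$. Our main result (Theorem \ref{thm:main}) states that a Moishezon twistor space without a real base curve has the following properties, for any $n$.
\begin{itemize}
\item Its anticanonical ring is finitely generated, and it is isomorphic in codimension one to a log terminal Fano threefold.
\item $h^0(mF)\equiv m+1 \pmod 2$ for all $m\ge0$. In particular it has an anticanonical divisor.
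\item $h^0(F)\ge 2$, unless the anticanonical system consists of a single reducible divisor.
\end{itemize}
It follows that for $n\ge 4$, {\em the LeBrun spaces, the generalized LeBrun spaces and the spaces of double solid type are exactly the Moishezon twistor spaces which have no real base curve and whose anticanonical map is non-constant} (Corollary \ref{cor:class}). A second result makes no assumption on the base locus: {\em if a Moishezon twistor space has a real irreducible anticanonical divisor which is not singular along a real curve, then it has a fundamental divisor} (Theorem \ref{thm:crit}). This applies whenever there is a normal anticanonical divisor.

We do not settle the existence of fundamental divisors in full. Corollary \ref{cor:rest} lists the two situations in which a Moishezon twistor space might still have none, and we can neither exclude nor realize them.

In Section \ref{s:parity} we apply Nadel's vanishing theorem to $F$. It expresses sections of $mF$ through an Euler characteristic with a correction term supported on the base locus. We cannot compute this term, but the real structure has no fixed point, and this makes the term even. In Section \ref{s:model} we construct the anticanonical model. In Section \ref{s:D} we restrict $F$ to an irreducible anticanonical divisor. If the divisor is birationally ruled, we use parity again. If it is a K3 surface, the absence of fixed points bounds the rank of a lattice by nine, and this bound is exactly what Riemann-Roch needs when $n\ge5$. The main theorems are deduced in Section \ref{s:main}.

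The prototype of the argument is Hitchin's use of Riemann-Roch and Kodaira vanishing on K\"ahlerian twistor spaces \cite{Hi81}. Congruences for Euler characteristics on varieties without rational points are studied in \cite{ELW, Ko13}, and Lemma \ref{lemma:parity} is an elementary instance of them. For terminal Fano threefolds of Picard number one and index two, the non-vanishing of $H^0(-K)$ was obtained in \cite{BS06} by a different method. Our models are not terminal in general. Anticanonical K3 surfaces in non-Moishezon twistor spaces appear in \cite{Ho15}.

\vspace{3mm}
\noindent{\bf Notations.}
We write $\sigma$ for the real structure, a bar for conjugation by $\sigma$, and call an object real if it is $\sigma$-invariant. Line bundles are written additively, so $K_Z=-2F$. The degree of a line bundle is its degree on a twistor line, and $F$ has degree two. A real curve always means an irreducible one, and an irreducible divisor is understood to be reduced. For singularities of pairs we follow \cite{KM}. Moishezon manifolds are algebraic spaces, so the local results in \cite{KM} apply to them.

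\section{Parity of the pluri-half-anticanonical systems}\label{s:parity}
Throughout the article, $Z$ is a Moishezon twistor space over a compact 4-manifold $M$. We use the following facts (\cite{C91, Hi81}; see also \cite[Section 1.1]{Ho18}). The manifold $M$ is homeomorphic to $n\CP^2$ for some $n\ge 0$, and $H^i(\OO_Z)=0$ for $i>0$. So $\Pic Z\simeq H^2(Z,\ZZ)$ is a free abelian group. We have
$$
\Pic Z\otimes\QQ=\QQ F\oplus\Lambda,\qquad \dim\Lambda=n,
$$
where $\Lambda\simeq H^2(M,\QQ)$ consists of the classes of degree zero, and $\ol\alpha=-\alpha$ for $\alpha\in\Lambda$. Hence $L+\ol L=dF$ for every line bundle $L$ of degree $d$. Since $H^3(M,\ZZ)=0$, the Gysin sequence gives a line bundle $A$ of degree one, and then
\begin{equation}\label{eq:half}
F=A+\ol A.
\end{equation}
A non-zero effective divisor has positive degree. Finally
\begin{equation}\label{eq:RR}
\chi(mF)=m+1+2(4-n)\binom{m+2}{3}.
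\end{equation}

\begin{lemma}\label{lemma:small}
For some $p>0$ the system $|pF|$ defines an embedding outside an analytic subset of dimension at most one.
\end{lemma}

\begin{proof}
Take a modification $W\to Z$ with $W$ smooth and projective. It is an isomorphism outside a subset $N\subset Z$ with $\dim N\le 1$. The image of a very ample system on $W$ lies in $|L|$ for some line bundle $L$, and embeds $Z\setminus N$. Products of sections of $L$ and $\ol L$ then embed $Z\setminus(N\cup\ol N)$. They are sections of $pF$, where $p=\deg L$.
\end{proof}

Thus the stable base locus $\mathbf B(F)=\bigcap_{m>0}\Bs|mF|$ is a real subset of dimension at most one.

\begin{definition}
A {\em real base curve} of $Z$ is a real curve contained in $\mathbf B(F)$.
\end{definition}

We fix $p\ge 3$ as in Lemma \ref{lemma:small} with $\Bs|pF|=\mathbf B(F)$. We may replace $p$ by any positive multiple. Take a modification $\mu:W\to Z$ with $W$ smooth and projective such that $\mu^*|pF|=|H|+E$, where $|H|$ is free and the union of $E$ and the exceptional locus has simple normal crossings. For an integer $c>0$ put
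$$
\JJ_c=\mu_*\OO_W\big(K_{W/Z}-\lfloor cE/p\rfloor\big)\subset\OO_Z .
$$
This multiplier ideal does not depend on $\mu$ (see \cite[Section 9.2]{La}), so it is real. It defines a subscheme $V_c$ supported in $\mathbf B(F)$.

\begin{lemma}\label{lemma:van}
(i) $H^i(mF\otimes\JJ_{m+2})=0$ for $i>0$ and $m\ge-1$.
(ii) $H^1(-F)=0$ and $h^0(F)\ge 10-2n$.
\end{lemma}

\begin{proof}
Put $c=m+2$. The divisor $K_W+c\mu^*F-\lfloor cE/p\rfloor$ is $\QQ$-linearly equivalent to $K_W+(c/p)H+\{cE/p\}$, and $H$ is nef and big. By Kawamata-Viehweg vanishing, its higher cohomology and its higher direct images under $\mu$ vanish. This gives (i). Since $\dim V_c\le 1$, it follows that $H^2(mF)=0$ for $m\ge -1$. For $m=-1$, Serre duality gives $H^1(-F)=0$. For $m=1$ we obtain $h^0(F)\ge\chi(F)=10-2n$.
\end{proof}

\begin{lemma}\label{lemma:parity}
Let $V\subset Z$ be a real closed subscheme of dimension at most one which contains no real curve. Then $\chi(V,mF|_V)$ is even for every $m$.
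\end{lemma}

\begin{proof}
The curves in $V$ come in conjugate pairs. Choose one from each pair, and let $V'$ be the union of the primary components of $V$ along the chosen curves. The kernel and the cokernel of $\OO_V\to\OO_{V'}\oplus\OO_{\ol{V'}}$ have finite length. Each has the same length at $x$ as at $\sigma(x)\neq x$, so both lengths are even. Moreover $mF$ has the same Euler characteristic on $V'$ and on $\ol{V'}$.
\end{proof}

\begin{proposition}\label{prop:parity}
Suppose that $Z$ has no real base curve. Then
(i) there is an effective $\QQ$-divisor $\Delta\sim_\QQ-K_Z$ such that $(Z,\Delta)$ is klt,
(ii) $h^0(mF)\equiv m+1\pmod 2$ for all $m\ge 0$.
\end{proposition}

\begin{proof}
Suppose $V_2\neq\emptyset$. Then $H^0(\JJ_2)=0$, so $\chi(\JJ_2)=0$ by Lemma \ref{lemma:van}. Hence $\chi(\OO_{V_2})=1$, which contradicts Lemma \ref{lemma:parity}. Therefore $\JJ_2=\OO_Z$, that is,
\begin{equation}\label{eq:klt}
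K_{W/Z}\ge\lfloor 2E/p\rfloor .
\end{equation}
For a general $G\in|pF|$, the divisor $\Delta=(2/p)G$ then satisfies (i).

For (ii) let $m>0$, and take $p$ divisible by $m$. If $0\neq s\in H^0(mF)$, then $s^{p/m}\in H^0(pF)$, so the zero divisor of $\mu^*s$ is at least $\lceil mE/p\rceil$. By \eqref{eq:klt},
$$
\lceil mE/p\rceil+K_{W/Z}\ \ge\ \lceil mE/p\rceil+\lfloor 2E/p\rfloor\ \ge\ \lfloor (m+2)E/p\rfloor .
$$
So $s$ is a section of $mF\otimes\JJ_{m+2}$. Lemma \ref{lemma:van} now gives
$$
h^0(mF)=h^0(mF\otimes\JJ_{m+2})=\chi(mF)-\chi(V_{m+2},mF|_{V_{m+2}}).
$$
The last term is even by Lemma \ref{lemma:parity}, and $\chi(mF)\equiv m+1$ by \eqref{eq:RR}.
\end{proof}

\section{The anticanonical model of the twistor spaces}\label{s:model}
In this section we assume that there is an effective $\QQ$-divisor $\Delta\sim_\QQ-K_Z$ such that $(Z,\Delta)$ is klt. The next proposition is a standard use of \cite{BCHM}, and the projective case is treated in \cite{CG}. We include the proof because $Z$ is in general not projective. Strict transforms of divisors and of their classes are denoted by the same letters.

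\begin{proposition}\label{prop:model}
(i) The ring $\bigoplus_{m\ge 0}H^0(mF)$ is finitely generated. Its $\operatorname{Proj}$ is a klt Fano threefold $X$ with $-K_X=2F$, and $Z\dashrightarrow X$ is an isomorphism in codimension one.
(ii) There is a small morphism $f:Y\to X$ with $Y$ projective, $\QQ$-factorial and klt.
(iii) $\sigma$ induces a real structure on $X$ which fixes no smooth point.
\end{proposition}

\begin{proof}
Let $\mu:W\to Z$ be a log resolution of $(Z,\Delta)$ with $W$ projective. Let $\Theta$ be the sum of the strict transform of $\Delta$ and $(1-\epsilon)$ times the reduced exceptional divisor. For small $\epsilon>0$ the pair $(W,\Theta)$ is klt and $\Theta$ is big. Also $K_W+\Theta\sim_\QQ E'$, where $E'\geq0$ has the whole exceptional divisor as its support.

By \cite{BCHM}, $(W,\Theta)$ has a good minimal model $Y_0$. Since $h^0(mE')=1$ for all sufficiently divisible $m>0$, the map $W\dashrightarrow Y_0$ contracts exactly the components of $E'$. So $Y_0$ is a $\QQ$-factorial projective threefold which is isomorphic to $Z$ in codimension one, and $(Y_0,\Delta)$ is klt.

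For small $\epsilon>0$ the pair $(Y_0,(1+\epsilon)\Delta)$ is klt, and its log canonical class $2\epsilon F$ is big. By \cite{BCHM} again, it has a minimal model $Y$ and a canonical model $X$, and the ring in (i) is finitely generated with $\operatorname{Proj}$ equal to $X$. By Lemma \ref{lemma:small} no divisor of $Z$ is contracted in $X$. Since $K+\Delta\sim_\QQ 0$ on all these models, $(Y,\Delta)$ and $(X,\Delta)$ are klt. This proves (i) and (ii).

The anticanonical ring carries a real structure, hence so does $X$. If a smooth point were fixed, the fixed points would be Zariski dense in $X$. This is impossible, as $\sigma$ has no fixed point on $Z$.
\end{proof}

The real structure need not lift to $Y$. We have $\Cl X=\Cl Y=\Pic Z$, and $f$ is an isomorphism outside finitely many points of $X$.

\begin{lemma}\label{lemma:hodge}
If $\alpha\in\Lambda$ satisfies $\alpha\cdot F^2=\alpha^2\cdot F=0$ on $Y$, then $\alpha=0$.
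\end{lemma}

\begin{proof}
Let $H\subset X$ be a general member of a very ample multiple of $F$. It is a normal surface, and $f$ is an isomorphism near it. By the Hodge index theorem, $\alpha|_H$ is numerically trivial. Kawamata-Viehweg vanishing on $X$ gives $H^1(\OO_H)=0$, so $\alpha|_H$ vanishes in $\Cl H\otimes\QQ$. The restriction $\Cl X\to\Cl H$ is injective for a general member of an ample free system on a normal projective threefold \cite[Theorem 1]{RS}. Hence $\alpha=0$.
\end{proof}

\section{Analysis of irreducible anticanonical divisors}\label{s:D}
We now drop the assumption of the previous section. Let $D\in|2F|$ be a real irreducible divisor. Then $\omega_D\simeq\OO_D$, $H^1(\OO_D)=0$ and $\chi(\OO_D)=2$. By Lemma \ref{lemma:van} (ii),
\begin{equation}\label{eq:res}
H^0(Z,F)\simeq H^0(D,F|_D).
\end{equation}

Let $\nu:\Sigma\to D$ be the minimal resolution of the normalization of $D$. The surface $\Sigma$ is smooth and Moishezon, hence projective. The real structure lifts to $\Sigma$ and has no fixed point there. We have $K_\Sigma\sim-B$, where $B$ is an effective divisor lying over $\Sing D$. If $B\ne0$, then $\Sigma$ is birationally ruled. If $B=0$, then $D$ has only Du Val singularities and $\Sigma$ is a K3 surface.

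\subsection{The case of ruled surfaces}

\begin{proposition}\label{prop:ruled}
Suppose $B\neq0$, and assume one of the following:
(a) $\Sing D$ contains no real curve,
(b) $Z$ has no real base curve.
Then $H^0(Z,F)\neq0$.
\end{proposition}

\begin{proof}
The trace map embeds $\nu_*\omega_\Sigma$ in $\omega_D\simeq\OO_D$. By \eqref{eq:res} it is therefore enough to show that $K_\Sigma+\nu^*F$ has a section.

The bundle $\nu^*F$ is big by Lemma \ref{lemma:small}. Let $\nu^*F=P+N$ be its Zariski decomposition. By uniqueness, $N$ is real. A real component of $N$ is not contracted by $\nu$, because $Z$ has no real point. It is a fixed component of every multiple of $\nu^*F$, so its image is a real base curve. Thus $N$ has no real component under (b).

Put $H=\nu^*F-\lfloor N\rfloor=\lceil P\rceil$. We show that $H^0(K_\Sigma+H)\ne0$. On a surface, Kawamata-Viehweg vanishing requires no condition on the support of the fractional part \cite{Sa}. So
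\begin{equation}\label{eq:KV}
H^i(\Sigma,K_\Sigma+H+\eta)=0\qquad(i>0,\ \eta\in\Pic^0\Sigma).
\end{equation}

First suppose that $\Sigma$ is rational. The ideal $\nu_*\omega_\Sigma$ defines a real subscheme $V$ supported in $\Sing D$. Since $R^1\nu_*\omega_\Sigma=0$, we have $\chi(\OO_V)=2-\chi(\OO_\Sigma)=1$. By Lemma \ref{lemma:parity}, (a) fails, so (b) holds. Hence $\lfloor N\rfloor=N'+\ol{N'}$ for some divisor $N'$. By \eqref{eq:half} we get $H=L+\ol L$ with $L=\nu^*A-N'$. Now \eqref{eq:KV} and Riemann-Roch give
$$
h^0(K_\Sigma+H)=1+L\cdot(L+K_\Sigma)+L\cdot\ol L .
$$
The second term is even. So is the third. Indeed, write $L=H_1-H_2$ with non-real irreducible curves $H_1,H_2$, using very ample systems. Then $H_1\cdot\ol H_2=H_2\cdot\ol H_1$, and $H_i\cdot\ol H_i$ is the length of a finite scheme on which $\sigma$ acts freely. Thus $h^0(K_\Sigma+H)$ is odd, and in particular non-zero.

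Next suppose that $\Sigma$ is irrational. Let $a:\Sigma\to T$ be its ruling over a curve of positive genus, and $\ell$ a general fiber. The ruling is unique, so $\ol\ell$ is also a fiber. We claim that no real component of $N$ dominates $T$. This is clear under (b). In general, a component $C$ of $N$ which dominates $T$ has $C^2<0$ and positive genus. So $B\cdot C=-K_\Sigma\cdot C<0$, and $C\subset B$. If $C$ is real, then $\nu(C)$ is a real curve in $\Sing D$, which (a) excludes. The claim follows.

By the claim and \eqref{eq:half}, $H\cdot\ell$ is even. Also $H\cdot\ell\ge P\cdot\ell>0$. Hence $(K_\Sigma+H)\cdot\ell\ge0$, and $\mathscr F=a_*\OO_\Sigma(K_\Sigma+H)$ is a non-zero vector bundle on $T$. By \eqref{eq:KV}, $H^1(\mathscr F\otimes\eta)=0$ for all $\eta\in\Pic^0T$. We finish by an argument familiar from generic vanishing theory. If $H^0(\mathscr F)=0$, then $\chi(\mathscr F)=0$, so all cohomology of all the twists $\mathscr F\otimes\eta$ vanishes. Viewed as a sheaf on the Jacobian of $T$, $\mathscr F$ then has zero Fourier-Mukai transform. This transform is an equivalence \cite{Mu}, so $\mathscr F=0$, a contradiction.
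\end{proof}

\subsection{The case of K3 surfaces}
Suppose $B=0$. By inversion of adjunction \cite[Theorem 5.50]{KM}, the pair $(Z,D)$ is plt. Take $G\in|pF|$ not containing $D$. For small $\epsilon>0$ the divisor $\Delta=(1-\epsilon)D+(2\epsilon/p)G$ satisfies the assumption of Section \ref{s:model}. So the models $f:Y\to X$ exist, whether or not $Z$ has a real base curve.

\begin{proposition}\label{prop:K3}
If $B=0$, then $n\le 9$ and
$$
h^0(Z,F)\ \ge\ (F^3)_X+\frac{n-5}2 .
$$
In particular $H^0(Z,F)\neq0$.
\end{proposition}

The last assertion follows from the inequality when $n\ge5$, and from Lemma \ref{lemma:van} (ii) when $n\le4$. We prepare the proof of the inequality by transferring $D$ to the models.

Let $D_X$ and $D_Y$ be the strict transforms of $D$. Since $K+D\sim0$ on all three spaces, the pairs $(Z,D)$, $(X,D_X)$ and $(Y,D_Y)$ have the same discrepancies. For exceptional divisors these are integers greater than $-1$, so the pairs are canonical. It follows that $D_X$ is normal and that $X$ is smooth at the generic point of every curve in $D_X$ \cite[Proposition 5.51, Theorem 4.5]{KM}. Thus Weil divisors on $X$ restrict to Weil divisors on $D_X$. By adjunction, $D_X$ has trivial canonical class and only Du Val singularities. The same holds for $D_Y$. Birational K3 surfaces are isomorphic, so $\Sigma$ is the minimal resolution of both. We write
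$$
\rho:\Sigma\stackrel{\rho_Y}{\lra}D_Y\lra D_X .
$$
The map $\rho$ commutes with the real structures. Since $f$ is small, $D_Y=f^{-1}(D_X)$.

Choose a divisor $\Phi_1$ in the class $A$, not necessarily effective, whose support does not contain $D$. Put $\Phi=\Phi_1+\ol\Phi_1$, which is a real divisor in the class $F$. The sheaves $\OO_X(\Phi)$ and $\OO_X(\Phi-D_X)$ are Cohen-Macaulay \cite[Corollary 5.25]{KM}. So their quotient is reflexive on $D_X$, and we have an exact sequence
\begin{equation}\label{eq:seq}
0\lra\OO_X(\Phi-D_X)\lra\OO_X(\Phi)\lra\OO_{D_X}(\Phi|_{D_X})\lra0 .
\end{equation}
Define a real nef $\QQ$-divisor on $\Sigma$ by
$$
P=\rho^*(\Phi|_{D_X})=\rho_Y^*(\Phi|_{D_Y}),\qquad\text{so that}\quad P^2=2(F^3)_X>0 .
$$
Let $\RR$ be the set of curves whose coefficient in $P$ is not an integer. This set is real, and its members are $(-2)$-curves contracted by $\rho_Y$. Our task is to bound its cardinality $|\RR|$.

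\begin{lemma}\label{lemma:realpt}
Let $x$ be a real singular point of $D_X$. Then
(i) $x$ is of type $A_{2k-1}$ for some $k\ge1$, and $\sigma$ reverses the exceptional chain,
(ii) no member of $\RR$ lies over $x$,
(iii) the classes in $\Lambda$ which are $\QQ$-Cartier on $X$ at $x$ form a subspace of codimension at most $k-1$.
\end{lemma}

\begin{proof}
The real structure acts on the Dynkin diagram of $x$. It preserves no edge, since $\Sigma$ has no real point. So it fixes exactly one vertex, which gives (i). It follows that $\sigma$ acts as $-1$ on the local class group $\ZZ/2k$ of $D_X$ at $x$. Hence $\Phi|_{D_X}=\Phi_1|_{D_X}+\ol\Phi_1|_{D_X}$ is Cartier at $x$, which gives (ii).

By \eqref{eq:seq}, a local generator of $\OO_{D_X}(\Phi|_{D_X})$ lifts to a section of $\OO_X(\Phi)$. The zero divisor of the lift is $\QQ$-Cartier and contains no curve of $D_X$ through $x$. So it does not pass through $x$. Thus $\Phi$ is Cartier at $x$, and so is $D_X\sim2\Phi$.

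Let $t$ be a real local equation of $D_X$. By the splitting lemma, there are real analytic coordinates in which the germ $(X,x)$ is
$$
q(u,v)+g(z,t)=0 ,
$$
where $q$ is a non-degenerate real quadratic form and $g(z,0)$ has order $2k$. Since $X$ has no smooth real point, $q$ is definite, say positive, and $g\ge0$ at real points near the origin.

Write $g=\prod g_j^{m_j}$, up to a unit, with distinct irreducible factors $g_j\in\CC\{z,t\}$. Conjugation permutes the branches $\{g_j=0\}$, say by $j\mapsto j'$. A real branch contains a real arc, so $m_j$ is even if $j=j'$. Thus each orbit of branches contributes at least two to the multiplicity of $g$, which is at most $2k$. Hence there are at most $k$ orbits.

Write $q=\xi\eta$ with conjugate linear forms $\xi$ and $\eta$. The class group of the completed local ring of $X$ at $x$ is generated by the divisors $\delta_j=\{\xi=g_j=0\}$, which satisfy $\sum m_j\delta_j=0$ (see \cite[Section 5]{IW}). The conjugate of $\delta_j$ is $\{\eta=g_{j'}=0\}$, whose class is $-\delta_{j'}$. So over $\QQ$, the $(-1)$-eigenspace of conjugation is spanned by the sums of the $\delta_j$ over the orbits, and these sums satisfy a non-trivial relation. Its dimension is therefore at most $k-1$. The space $\Lambda$ maps to this eigenspace, and the kernel consists of the classes which are $\QQ$-Cartier at $x$. This gives (iii).
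\end{proof}

\begin{lemma}\label{lemma:rank}
We have $n+\frac12|\RR|\le 9$.
\end{lemma}

\begin{proof}
Let $U\subset\NS(\Sigma)\otimes\QQ$ be the space of classes $\gamma$ with $\ol\gamma=-\gamma$. We first show $\dim U\le 9$, by the same count as for an Enriques involution. As $\sigma$ has no fixed point, the Lefschetz formula shows that its trace on $H^2(\Sigma)$ is $-2$. It exchanges $H^{2,0}$ and $H^{0,2}$, so its $(+1)$-eigenspace on the 20-dimensional space $H^{1,1}$ has dimension nine. This eigenspace contains $U$, because $\sigma^*c_1(\gamma)=-c_1(\ol\gamma)$.

For $x\in\Sing D_X$ let $\EE_x$ be the $\QQ$-span of the curves over $x$, and let $\RR_x\subset\RR$ be the set of members lying over $x$. Put $\EE=\bigoplus_x\EE_x$. Let $I$ be a set containing one point from each conjugate pair of non-real singular points. By Lemma \ref{lemma:realpt},
$$
e:=\dim(\EE\cap U)=\sum_{x\in I}\dim\EE_x+\sum_{x\ \rm real}(k_x-1),\qquad \sum_{x\in I}|\RR_x|=\tfrac12|\RR| ,
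$$
where a real point $x$ has type $A_{2k_x-1}$.

Restriction from $X$ to $D_X$ gives a linear map
$$
\Lambda\lra\Cl(D_X)\otimes\QQ=(\NS(\Sigma)\otimes\QQ)/\EE
$$
which commutes with conjugation. Its image lies in $U/(\EE\cap U)$. So its kernel $\Lambda_0$ satisfies
\begin{equation}\label{eq:lower}
\dim\Lambda_0\ge n-(9-e).
\end{equation}

For $\alpha\in\Lambda_0$ the class $\alpha_\Sigma=\rho_Y^*(\alpha|_{D_Y})$ lies in $\EE$. Write $\alpha_\Sigma=\sum_x\alpha_x$ with $\alpha_x\in\EE_x$. Since $\rho_Y$ contracts the members of $\RR$, the component $\alpha_x$ is orthogonal to $\RR_x$.

We claim that $\alpha_x=0$ if and only if $\alpha$ is $\QQ$-Cartier on $X$ at $x$. The fiber $f^{-1}(x)$ lies in $D_Y$, and $\EE_x$ is negative definite. So $\alpha_x=0$ if and only if $\alpha$ has degree zero on all curves in $f^{-1}(x)$. By the relative base point free theorem, this holds if and only if a multiple of $\alpha$ descends to a Cartier divisor near $x$. This proves the claim. As $\ol\alpha=-\alpha$, we also see that $\alpha_x=0$ implies $\alpha_{\ol x}=0$.

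For $x\in I$, the vanishing of $\alpha_x$ amounts to at most $\dim\EE_x-|\RR_x|$ linear conditions on $\alpha$. For real $x$ it amounts to at most $k_x-1$ conditions, by Lemma \ref{lemma:realpt} (iii). So at most $e-\frac12|\RR|$ conditions on $\Lambda_0$ force $\alpha_\Sigma=0$. But $\alpha_\Sigma=0$ implies $\alpha\cdot F^2=\alpha^2\cdot F=0$ on $Y$, since $D_Y\sim2F$, and then $\alpha=0$ by Lemma \ref{lemma:hodge}. Hence $\dim\Lambda_0\le e-\frac12|\RR|$. Together with \eqref{eq:lower} this gives the assertion.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:K3}]
The members of $\RR$ are a basis of a negative definite lattice, and each has square $-2$. Successive rounding along the Gram-Schmidt basis shows that every vector in the $\QQ$-span of $\RR$ is congruent, modulo this lattice, to a vector $w$ with
$$
-w^2\le\tfrac14\cdot2|\RR|=\tfrac12|\RR|.
$$
We apply this to the fractional part of $P$, and obtain an integral divisor $L=P-w$. Since $P\cdot w=0$, we have $L\cdot P=P^2>0$, so $H^2(\Sigma,L)=0$. By Riemann-Roch and Lemma \ref{lemma:rank},
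$$
h^0(\Sigma,L)\ \ge\ 2+\frac{P^2+w^2}2\ \ge\ 2+(F^3)_X-\frac{|\RR|}4\ \ge\ (F^3)_X+\frac{n-5}2 .
$$
As $\rho_*L=\Phi|_{D_X}$, the space $H^0(\Sigma,L)$ embeds in $H^0(D_X,\Phi|_{D_X})$. Also $\Phi-D_X\sim K_X+F$, so $H^1(X,\Phi-D_X)=0$ by Kawamata-Viehweg vanishing. By \eqref{eq:seq} all these sections extend to $X$. Finally $H^0(X,\Phi)=H^0(Z,F)$. The bound $n\le 9$ is contained in Lemma \ref{lemma:rank}.
\end{proof}

\section{Existence of fundamental divisors}\label{s:main}
Propositions \ref{prop:ruled} and \ref{prop:K3} together prove the following criterion.

\begin{theorem}\label{thm:crit}
Let $Z$ be a Moishezon twistor space with a real irreducible anticanonical divisor $D$. If $D$ is not singular along a real curve, or if $Z$ has no real base curve, then $Z$ has a fundamental divisor.
\end{theorem}

The theorem applies whenever $|2F|$ has a normal member. Indeed the real members are Zariski dense in $|2F|$, so some real member is normal. It is connected because $H^1(K_Z)=0$, hence irreducible.

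\begin{lemma}\label{lemma:irr}
Suppose $|F|=\emptyset$.
(i) If $h^0(2F)\ge2$, then $|2F|$ has no fixed component and its general real member is irreducible.
(ii) If $h^0(2F)=1$, then the anticanonical divisor is either irreducible or the sum of two distinct conjugate irreducible divisors of degree two.
\end{lemma}

\begin{proof}
There is no effective divisor of degree one, since its sum with its conjugate would belong to $|F|$. Nor is there a real effective divisor of degree two. So an anticanonical divisor which is not irreducible is a sum of two non-real irreducible divisors of degree two. This gives (ii).

If $h^0(2F)\geq2$, the fixed part of $|2F|$ is real and has degree less than four. It is therefore zero. If the general member were reducible, then by Bertini's theorem $|2F|$ would be composed with a pencil. The two components of a general member would be algebraically equivalent. As $\Pic Z$ is discrete and torsion free, both would belong to $|F|$, a contradiction. This gives (i).
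\end{proof}

\begin{theorem}\label{thm:main}
Let $Z$ be a Moishezon twistor space which has no real base curve. Then the following hold.
\begin{enumerate}
\item[(i)] The anticanonical ring of $Z$ is finitely generated. Its $\operatorname{Proj}$ is a klt Fano threefold which is isomorphic to $Z$ in codimension one.
\item[(ii)] $h^0(mF)\equiv m+1\pmod2$ for all $m\ge0$. In particular $|-K_Z|\neq\emptyset$.
\item[(iii)] Either $h^0(F)\ge2$, or $h^0(F)=0$ and $|-K_Z|$ consists of a single divisor, which is the sum of two distinct conjugate irreducible divisors of degree two.
\end{enumerate}
\end{theorem}

\begin{proof}
Items (i) and (ii) follow from Propositions \ref{prop:parity} and \ref{prop:model}. By (ii), $h^0(F)$ is even and $|2F|$ is non-empty. Suppose $h^0(F)=0$. By Theorem \ref{thm:crit} no real member of $|2F|$ is irreducible. Lemma \ref{lemma:irr} then gives the second alternative in (iii).
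\end{proof}

\begin{corollary}\label{cor:class}
For a Moishezon twistor space $Z$ with $n\ge4$ the following are equivalent.
\begin{enumerate}
\item[(a)] $Z$ has no real base curve, and $h^0(-K_Z)>1$.
\item[(b)] $h^0(F)$ is $2$ or $4$.
\item[(c)] $Z$ is a LeBrun space, a generalized LeBrun space, or of double solid type, in the sense of \cite{Ho18}.
\end{enumerate}
All these spaces satisfy (i) and (ii) of Theorem \ref{thm:main}.
\end{corollary}

\begin{proof}
For $n\ge4$ we have $h^0(F)\le4$, with equality exactly for LeBrun spaces \cite[Theorem 3.6]{Kr99}. So (a) implies (b) by Theorem \ref{thm:main}. The equivalence of (b) and (c) is this fact together with the classification in \cite[Theorem 1.6 and Table 1]{Ho18} of the spaces with $h^0(F)=2$.

Assume (b). Then $h^0(2F)\ge3$. For a LeBrun space, $\Bs|F|$ is a pair of conjugate curves \cite{LB91, Ho09}. If $h^0(F)=2$, then $\Bs|F|$ is a cycle of rational curves, none of which is real (\cite[Section 1.2]{Ho18}, \cite[Section 3]{HK}). Since $\mathbf B(F)\subset\Bs|F|$, we obtain (a).
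\end{proof}

We finish by recording what these results say about the case $h^0(F)<2$.

\begin{corollary}\label{cor:rest}
Let $Z$ be a Moishezon twistor space. If $h^0(F)$ is odd, then $Z$ has a real base curve. If $h^0(F)=0$, then $n\ge5$ and one of the following holds.
\begin{enumerate}
\item[(i)] $Z$ has a real base curve. Moreover, either $|-K_Z|$ is empty or there is a real curve along which every anticanonical divisor is singular.
\item[(ii)] $|-K_Z|$ consists of a single divisor, which is the sum of two distinct conjugate irreducible divisors of degree two.
\end{enumerate}
\end{corollary}

\begin{proof}
The first assertion is contained in Theorem \ref{thm:main} (ii). Let $h^0(F)=0$. Then $n\ge5$ by Lemma \ref{lemma:van}. Suppose that (ii) fails. By Theorem \ref{thm:main} (iii) there is a real base curve. If $|2F|\ne\emptyset$, its general real member is irreducible by Lemma \ref{lemma:irr}, and is singular along a real curve by Theorem \ref{thm:crit}. This proves (i) when $h^0(2F)\le1$.

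If $h^0(2F)\geq2$, then by Bertini's theorem this curve is one of the finitely many curves in $\Bs|2F|$. The members singular along a given curve form a linear subsystem. Finitely many proper subsystems cannot contain the general real member, so one of these subsystems is the whole of $|2F|$.
\end{proof}

\begin{remark}
The assumption on the base locus cannot be removed from Theorem \ref{thm:main} (ii), since the spaces of Campana and Kreussler \cite{CK98} have $h^0(F)=3$. For the double solids over $4\CP^2$ studied in \cite{Ho11a}, the values $h^0(F)=2$ and $h^0(2F)=5$ are instances of the congruence.
\end{remark}

\begin{thebibliography}{BCHM}
\bibitem[BCHM]{BCHM} C. Birkar, P. Cascini, C. D. Hacon, J. McKernan, {\em Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. 23 (2010), 405--468.
\bibitem[BS06]{BS06} G. Brown, K. Suzuki, {\em Fano 3-folds of index 2}, arXiv:math/0611862.
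\bibitem[C91]{C91} F. Campana, {\em On twistor spaces of the class $\mathscr C$}, J. Differential Geom. 33 (1991), 541--549.
\bibitem[CK98]{CK98} F. Campana, B. Kreussler, {\em A conic bundle description of Moishezon twistor spaces without effective divisors of degree one}, Math. Z. 229 (1998), 137--162.
\bibitem[CG13]{CG} P. Cascini, Y. Gongyo, {\em On the anti-canonical ring and varieties of Fano type}, arXiv:1306.4689.
\bibitem[ELW15]{ELW} H. Esnault, M. Levine, O. Wittenberg, {\em Index of varieties over Henselian fields and Euler characteristics of coherent sheaves}, J. Algebraic Geom. 24 (2015), 693--718.
\bibitem[Hi81]{Hi81} N. Hitchin, {\em K\"ahlerian twistor spaces}, Proc. London Math. Soc. (3) 43 (1981), 133--150.
\bibitem[Ho09]{Ho09} N. Honda, {\em On pluri-half-anticanonical system of LeBrun twistor spaces}, arXiv:0906.3907.
\bibitem[Ho11a]{Ho11a} N. Honda, {\em Geometry of generic Moishezon twistor spaces on $4\CP^2$, II: degenerate cases}, arXiv:1109.5427.
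\bibitem[Ho11b]{Ho11b} N. Honda, {\em Moishezon twistor spaces on $4\CP^2$}, arXiv:1112.3109.
\bibitem[Ho15]{Ho15} N. Honda, {\em Geometry of some twistor spaces of algebraic dimension one}, arXiv:1504.03061.
\bibitem[Ho18]{Ho18} N. Honda, {\em Twistors, quartics, and del Pezzo fibrations}, arXiv:1810.13030.
\bibitem[HK15]{HK} N. Honda, B. Kreussler, {\em Algebraic dimension of twistor spaces whose fundamental system is a pencil}, arXiv:1510.07232.
\bibitem[IW13]{IW} O. Iyama, M. Wemyss, {\em Reduction of triangulated categories and maximal modification algebras for $cA_n$ singularities}, arXiv:1304.5259.
\bibitem[Ko13]{Ko13} J. Koll\'ar, {\em Esnault-Levine-Wittenberg indices}, arXiv:1312.3923.
\bibitem[KM98]{KM} J. Koll\'ar, S. Mori, {\em Birational geometry of algebraic varieties}, Cambridge Univ. Press, 1998.
\bibitem[Kr99]{Kr99} B. Kreussler, {\em Twistor spaces with a pencil of fundamental divisors}, Doc. Math. 4 (1999), 127--166.
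\bibitem[La04]{La} R. Lazarsfeld, {\em Positivity in algebraic geometry II}, Springer, 2004.
\bibitem[LB91]{LB91} C. LeBrun, {\em Explicit self-dual metrics on $\CP_2\#\cdots\#\CP_2$}, J. Differential Geom. 34 (1991), 223--253.
\bibitem[Mu81]{Mu} S. Mukai, {\em Duality between $D(X)$ and $D(\hat X)$ with its application to Picard sheaves}, Nagoya Math. J. 81 (1981), 153--175.
\bibitem[RS06]{RS} G. V. Ravindra, V. Srinivas, {\em The Grothendieck-Lefschetz theorem for normal projective varieties}, J. Algebraic Geom. 15 (2006), 563--590.
\bibitem[Sa84]{Sa} F. Sakai, {\em Weil divisors on normal surfaces}, Duke Math. J. 51 (1984), 877--887.
\end{thebibliography}
\end{document}
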